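\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\hcA{\hat{\cA}}
\def\cL{\mathcal{L}}
\def\d{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The degree bound in Takens' problem]{The sharp degree bound and the first obstruction in Takens' problem for metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the natural symmetric divergence-free tensors of an $n$-dimensional metric, modulo the variational ones, up to degree $n+2$ in the covariant derivatives of the curvature. In degree at most $n+1$ they are all variational. In degree $n+2$ the only obstruction is a closed basic $(n+2)$-form on the space of curvature tensors, and every such form occurs. Hence, in every dimension, the converse of Noether's second theorem holds for quasilinear equations of order four and for polynomial tensors with at most $3n+3$ derivatives.
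\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The question whether symmetries and conservation laws force a system of field equations to be variational was raised by Takens in~\cite{t77}. Its best known instance concerns equations for a metric.

Let $x=(x^1,\dots,x^n)$, $n\geq2$, be coordinates on $\R^n$ and let $g_{ab}$ be a metric of fixed, arbitrary signature. By a \emph{natural tensor} of order at most $r$ we mean a symmetric contravariant tensor density
\begin{equation}
E^{ab}=E^{ab}(g,\d g,\dots,\d^r g)
\end{equation}
which is a smooth function on the space of all $r$-jets of metrics and is equivariant under orientation preserving local diffeomorphisms. It is \emph{divergence-free} if, for every metric,
\begin{equation}\label{div}
\d_aE^{ab}+\Gamma^b_{ac}E^{ac}=0 .
\end{equation}

By Noether's second theorem, the Euler--Lagrange expression of a natural Lagrangian has both properties. Takens' problem asks whether, conversely, a natural divergence-free tensor is \emph{variational}, that is, locally an Euler--Lagrange expression. When it is, a theorem of Anderson~\cite{a84} says that it is the Euler--Lagrange expression of a natural Lagrangian plus, if $n\equiv3 \pmod 4$, a generalized Cotton tensor.

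The answer is positive in order two, by the work of Lovelock~\cite{l71} and Takens~\cite{t77}, and in order three, by a theorem of Anderson and Pohjanpelto~\cite{ap12}. For $n=2$, Deser and Pang~\cite{dp19} reached order six; their paper also surveys the problem and its role in modified gravity. Arguments for the unrestricted statement were proposed in~\cite{d19,d22}. For other fields and other symmetry algebras see~\cite{ap94,ap95,mpv08,daf19}.

We shall organize the problem by degree instead of order. Consider the natural tensors which are polynomials in the covariant derivatives $\nabla R,\nabla^2R,\dots$ of the curvature, with coefficients that are arbitrary smooth functions of $R$, and set
\[
\deg\nabla^kR=k .
\]
Every divergence-free tensor of order three belongs to this class and has degree at most $n-1$. The Euler--Lagrange expression of a Lagrangian $f(R)$, with $f$ a function of the full curvature tensor, has degree at most two. The problem is to find the exact range of degrees in which the answer to Takens' question is positive, and to describe the divergence-free tensors at the first degree where it is not.

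Both questions are answered by Theorem~\ref{mainthm} for $n\geq4$, and the theorem itself holds for all $n\geq2$. Up to degree $n+1$ every divergence-free natural tensor is variational. In degree $n+2$ the divergence-free tensors modulo the variational ones are in bijection with the closed basic $(n+2)$-forms on the space of algebraic curvature tensors, and for $n\geq4$ there are nonzero forms of this kind. We deduce a positive answer, in every dimension, for three classes of equations which are not covered by~\cite{ap12}: those of order four which are linear in the fourth derivatives, the polynomial ones with at most $3n+3$ derivatives, and those given by a formula that is divergence-free in all dimensions. For $n\geq4$ the first of these results fails in order five.

The method has a parallel in the computation by Carlet, Casati and Shadrin~\cite{ccs17} of the Poisson cohomology of multidimensional Dubrovin--Novikov brackets. They encode multivectors by variables $\theta$, solve the problem first for densities, and then reach functionals through exact sequences of partial integrations, one for each independent variable. We use their $\theta$ notation for functional forms, and need partial integrations only for plane waves, where they reduce to a linear change of coordinates. In place of their differential, which turns a derivative of the field into a higher derivative of $\theta$, we have $n$ contractions which act in the opposite direction. On densities these give the bound $n-1$. The partial integrations give the two remaining degrees and single out the obstruction.

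Other ingredients are also borrowed. The reduction to an identity for the Helmholtz operator is the standard one of~\cite{t77,ap12}, and the symbols that we use are those of Gelfand and Dikii~\cite{gd75}. Bounds on the polynomial degree in terms of $n$, for systems with translational symmetry, are due to Anderson and Pohjanpelto~\cite{ap95}, and the step on densities is of the same nature. To our knowledge, non-variational examples built from Jacobians, for fields other than the metric, go back to~\cite{ap95,mpv08}.

We do not describe the obstructions in degree higher than $n+2$. We also do not decide whether, in high dimension, a tensor of order four which is nonlinear in the fourth derivatives can fail to be variational.

Section~\ref{s2} sets up the calculus of functional forms on the space of metrics. Section~\ref{s3} contains the main theorem, its consequences and its proof. In Section~\ref{s4} we compute directly the degree of a quasilinear tensor of order four and write down explicit obstructions.

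\section{Functional forms on the space of metrics}\label{s2}

In \S2.1--2.2 we fix the notation and recall the Helmholtz operator. In \S2.3--2.5 we attach to it a polynomial with constant coefficients and prove the lemma on partial integrations. In \S2.6 we construct functional forms from forms on the space of curvature tensors.

\subsection{Multi-index notation and curvature}

For $S\in\Z_{\geq0}^n$ we write $|S|$ for the sum of its entries, $S+a$ for the multi-index with the $a$-th entry increased by one, and $k^S$ for the corresponding monomial in the components of a covector $k$. The jet coordinates are the entries of the symmetric matrices $g^S=\d^Sg$, and $\d_a$ is the total derivative. For symmetric tensors $A^{ab}$, $h_{ab}$ and covectors $k$, $\xi$ we put $A\cdot h=A^{ab}h_{ab}$, $(Ak)^a=A^{ab}k_b$ and $(k\odot\xi)_{ab}=k_a\xi_b+k_b\xi_a$. Thus $Ak=0$ if and only if $A\cdot(k\odot\xi)=0$ for all $\xi$.

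Let $\eta$ be the diagonal metric with entries $\pm1$ of the given signature, let $G=SO(\eta)$, and let $W$ be the space of algebraic curvature tensors on $(\R^n,\eta)$. Denote by $\Sigma$ the set of jets with
\[
g=\eta,\qquad g^S=0\quad\text{for }|S|=1 .
\]
On $\Sigma$ the curvature is a surjective linear function of the second derivatives. We write $\rho(k,h)\in W$ for its value at $g^S=k^Sh$, $|S|=2$. These special values span the space of second derivatives, so the $\rho(k,h)$ span $W$. The kernel of the curvature map consists of the second derivatives of $\cL_\xi\eta$ for cubic vector fields $\xi$; it is spanned by the special values with $h=k\odot\xi$.

\begin{lemma}\label{lem:gauge}
Let $\sigma(k)$ be a homogeneous polynomial with values in symmetric contravariant tensors, such that $\sigma(k)k=0$. If its degree is at most one, then $\sigma=0$. If its degree is two, then $\sigma(k)\cdot h=A(\rho(k,h))$ for a unique $A\in W^*$.
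\end{lemma}
\begin{proof}
Degree zero is clear. In degree one, $\sigma^{ab}=\sigma^{abc}k_c$ with $\sigma^{abc}$ symmetric in $a,b$ and skew in $b,c$, and such a tensor vanishes. In degree two, $\sigma$ is a linear function of the second derivatives which vanishes on the kernel of the curvature map.
\end{proof}

\begin{lemma}\label{lem:span}
Let $\Xi$ be an $N$-linear form on $W$, with $N\geq n+1$. If $\Xi(\rho(k_1,h_1),\dots,\rho(k_N,h_N))=0$ whenever $k_1+\dots+k_N=0$, then $\Xi=0$.
\end{lemma}
\begin{proof}
Generic covectors $v_1,\dots,v_N$ satisfy a relation $\sum\tau_iv_i=0$ with all $\tau_i\neq0$. Since $\rho(\tau v,h)=\tau^2\rho(v,h)$, the form vanishes on $(\rho(v_i,h_i))_i$ for generic $v_i$, hence for all $v_i$.
\end{proof}

\subsection{The $\theta$ formalism and the Helmholtz operator}

Let $\cA$ be the algebra of functions of finitely many jet coordinates which are polynomial in the $g^S$ with $|S|\geq3$, with coefficients smooth in the $2$-jet. Introduce symmetric matrices $\theta^S$, which stand for the derivatives of a variation of the metric, with $\d_a\theta^S=\theta^{S+a}$. Let $\hcA^1$ be the free $\cA$-module on their entries. An element of $\hcA^1$ is the same thing as a linear differential operator acting on variations.

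We give degree zero to functions of the $2$-jet and set
\[
\deg g^S=|S|-2\quad(|S|\geq3),\qquad \deg\theta^S=|S|-2\quad(|S|\geq0).
\]
The degree of a polynomial is the maximal degree of its monomials. A total derivative raises the degree by at most one. Passing to normal coordinates, one sees that for natural tensors this is the degree defined in the Introduction.

A natural tensor $E$ defines the functional $1$-form $\alpha(h)=\int E\cdot h\,dx$ on compactly supported variations $h$. Its exterior derivative is
\[
\delta\alpha(h_1,h_2)=\int H(h_1)\cdot h_2\,dx,\qquad H=E'-E'^{\,*},
\]
where $E'$ is the linearization of $E$ and $*$ denotes the formal adjoint. The tensor $E$ is variational if and only if its \emph{Helmholtz operator} $H$ vanishes, see for example~\cite[\S2]{ap12}. We write $H=\sum_SH_S(\theta^S)$.

\begin{definition}
An \emph{admissible operator} is a natural skew-adjoint operator $H$, from variations of the metric to symmetric contravariant densities, which has components in $\hcA^1$ and satisfies $H(\cL_\xi g)=0$ for all vector fields $\xi$.
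\end{definition}

By skew-adjointness, $\int H(h)\cdot\cL_\xi g\,dx=0$ for compactly supported $\xi$. Hence the values $H(h)$ of an admissible operator satisfy~\eqref{div}.

\begin{lemma}\label{lem:helm}
The Helmholtz operator of a divergence-free natural tensor of degree at most $d$ is admissible and has degree at most $d$.
\end{lemma}
\begin{proof}
The coefficient $\d E/\d g^S$ has degree at most $d+2-|S|$. The bound for $E'$ follows, and so does the bound for $E'^{\,*}$, which is obtained by applying $|S|$ total derivatives to this coefficient times $\theta^0$.

Equation~\eqref{div} says that $\int E\cdot\cL_\xi g\,dx=0$ for compactly supported $\xi$. We differentiate it in the direction $h$ and use naturality in the form $\cL_\xi E=E'(\cL_\xi g)$:
\[
\int E'(h)\cdot\cL_\xi g\,dx=-\int E\cdot\cL_\xi h\,dx=\int E'(\cL_\xi g)\cdot h\,dx .
\]
So $H(\cL_\xi g)=0$, and by locality this holds for all $\xi$.
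\end{proof}

\subsection{Leading parts}

For $F$ of degree at most $d$, let $F^\circ$ be the part of degree $d$ of the restriction of $F$ to $\Sigma$. The \emph{length} of a monomial is the number of its factors $g^S$ with $|S|\geq3$. Define
\[
\d^\flat_a=\sum_{|S|\geq3}g^{S+a}\cdot\frac{\d}{\d g^S}+\sum_S\theta^{S+a}\cdot\frac{\d}{\d\theta^S},
\qquad
\iota_a=\sum_{|S|\geq2}g^{S+a}\cdot\frac{\d}{\d\theta^S}.
\]
The operator $\d_a^\flat$ preserves the length, and the contraction $\iota_a$ raises it by one.

In $\d_aF$ the term that differentiates $g$ vanishes on $\Sigma$, and the terms that differentiate the first derivatives do not raise the degree. So the part of degree $d+1$ is
\begin{equation}\label{lead}
(\d_aF)^\circ=\d_a^\flat F^\circ+\sum_{|S|=2}g^{S+a}\cdot\frac{\d F^\circ}{\d g^S},
\end{equation}
and the last sum raises the length by one.

\begin{lemma}\label{lem:lead}
Let $H\neq0$ be an admissible operator of degree $d$. Then $H^\circ\neq0$, and the coefficients of $H^\circ$ depend on the second derivatives only through the curvature $R\in W$, in a $G$-equivariant way. Let $m-1$ be the minimal length of a monomial of $H^\circ$, and let $Q$ be the part of that length, with coefficients evaluated at a given $R$. Then:
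\begin{enumerate}
\item[(a)] $Q$ vanishes when $\theta^S=k^S\,k\odot\xi$, and it contains no $\theta^S$ with $|S|\leq1$;
\item[(b)] $\iota_aQ=0$ for $a=1,\dots,n$;
\item[(c)] $\d^\flat_aQ^{ab}=0$, and $Q$ is skew-adjoint with respect to the derivations $\d_a^\flat$;
\item[(d)] the part of $Q$ that contains the $\theta^S$ with $|S|=2$ vanishes when these are replaced by second derivatives with curvature $\Lambda\cdot R$, for any $\Lambda\in\mathfrak{so}(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any jet is moved into $\Sigma$ by an orientation preserving quadratic change of coordinates, which can locally be chosen to depend smoothly on the $1$-jet. Such a change replaces $g^S$ and $\theta^S$ by linear combinations of variables of the same kind and of order at most $|S|$, so it does not raise the degree. By naturality $H$ and $H|_\Sigma$ have the same degree, that is, $H^\circ\neq0$.

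A change $x\mapsto x+(\text{cubic terms})$ preserves $\Sigma$. It adds to the second derivatives an arbitrary element of the kernel of the curvature map, and it alters the $g^S$ with $|S|\geq3$ and the $\theta^S$ by terms of lower degree. So the coefficients of $H^\circ$ are functions of $R$. Linear changes give the equivariance.

(a) Give $\d^S\xi$ the degree $|S|-3$. On $\Sigma$ the expression $\d^S(\cL_\xi g)$ equals $\d^S(\cL_\xi\eta)$, which has degree $|S|-2$, plus products $g^{S'}\d^{S''}\xi$ with $|S'|\geq2$ and $|S'|+|S''|=|S|+1$, which have degree $|S|-4$. The part of degree $d$ of $H(\cL_\xi g)=0$ is therefore $H^\circ(\cL_\xi\eta)=0$. Taking $\d^S\xi=k^S\xi$ we get the first claim for $H^\circ$. The second claim for $H^\circ$ follows from Lemma~\ref{lem:gauge}, applied to the components of degree zero and one in $k$. Both pass to $Q$.

(b) For $\xi=\d/\d x^a$ we have $\sum_SH_S(g^{S+a})=0$. On $\Sigma$ the term with $S=0$ vanishes, and the others have degree at most $d+1$. By (a), the part of degree $d+1$ is $\iota_aH^\circ=0$. Now take the part of minimal length.

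(c) On $\Sigma$, equation~\eqref{div} for $H(h)$ reads $\d_aH^{ab}=0$. Apply~\eqref{lead} to this identity and to $H=-H^*$, and take the parts of minimal length.

(d) Take $\xi=\Lambda x$. At the origin the derivatives of $\cL_\xi g$ of a given order are obtained by the linear action of $\Lambda$ on the derivatives of $g$ of the same order. On $\Sigma$ those of order zero and one vanish. Hence $H^\circ$ vanishes under this substitution. The terms with $|S|\geq3$ gain one unit of length, so the terms of $Q$ with $|S|=2$ vanish by themselves. By (a) and Lemma~\ref{lem:gauge} they depend only on the curvature of what is substituted, which is $\Lambda\cdot R$.
\end{proof}

\subsection{Symbols}

Let $Q$ be as in Lemma~\ref{lem:lead}. Take covectors $k_1,\dots,k_m$ and symmetric tensors $h_1,\dots,h_m$, and put $K=k_1+\dots+k_m$. For $j=1,\dots,m$ substitute in $Q$
\[
\theta^S=k_j^Sh_j,\qquad g^S=\sum_{i\neq j}\varepsilon_ik_i^Sh_i ,
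\]
and let $Q_j$ be the coefficient of $\prod_{i\neq j}\varepsilon_i$. The $Q_j$ are permuted when the pairs $(k_i,h_i)$ are permuted. Since the sequences $(k^Sh)_S$ span every finite jet space, $Q_1$ determines $Q$.

Each $Q_j$ is a homogeneous polynomial of degree $d+2m$ in $k_1,\dots,k_m$. It vanishes to order at least two at $k_j=0$, by (a), and to order at least three at $k_i=0$ for $i\neq j$, by the definition of length. It vanishes if $h_j=k_j\odot\xi$. Property (b) and the first half of (c) become
\begin{gather}
\sum_{j=1}^mk_j\otimes Q_j=0,\label{syz}\\
Q_jK=0 .\label{cons}
\end{gather}
Skew-adjointness says that $Q_1\cdot h_0$ changes sign when $k_1$ is replaced by $-K$ and $h_1$ is exchanged with $h_0$.

\subsection{Partial integrations}

Fix covectors $v_1,\dots,v_m$ which span the dual of $\R^n$, and restrict the symbols to $k_j=\tau_jv_j$. This amounts to evaluating on superpositions of plane waves in the directions $v_j$. The symbols then have components in $M=\R[\tau_1,\dots,\tau_m]$, where $\d_a$ acts as multiplication by the component $K_a$ of $K=\sum_j\tau_jv_j$. Put
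\[
M_i=\frac{M}{\d_1M+\dots+\d_iM}.
\]
The next statement is the counterpart of the lemma on partial integrations in~\cite[\S2.6]{ccs17}. For plane waves it is elementary.

\begin{lemma}\label{lem:partial}
The sequences
\[
0\to M_{i-1}\xrightarrow{\ \d_i\ }M_{i-1}\to M_i\to0,\qquad i=1,\dots,n,
\]
are exact, and $M\cong M_n\otimes\R[\d_1,\dots,\d_n]$. Let $p$ be a homogeneous symmetric contravariant tensor with components in $M$, such that $pK=0$. If the degree of $p$ is at most one, then $p=0$. If it is two, then $p\cdot h=A(\rho(K,h))$ for a unique $A\in W^*$.
\end{lemma}
\begin{proof}
The linear forms $K_1,\dots,K_n$ are independent. Complete them by $t_1,\dots,t_{m-n}$ to a system of linear coordinates. Then $M_i=\R[K_{i+1},\dots,K_n,t]$, which proves the first sentence. Write $p=\sum_It^Ip_I(K)$. Each $p_I$ is homogeneous and satisfies $p_I(K)K=0$, so Lemma~\ref{lem:gauge} applies to it.
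\end{proof}

\subsection{Basic forms on the space of curvature tensors}

A smooth differential form on $W$ is \emph{basic} if it is $G$-invariant and its contraction with every vector field $R\mapsto\Lambda\cdot R$, $\Lambda\in\mathfrak{so}(\eta)$, is zero.

Let $\omega$ be a basic $(n+r)$-form, $r\geq1$, and let $h_1,\dots,h_r$ be compactly supported variations of $g$. The components of the curvature of $g+\sum y_ih_i$ in a local oriented orthonormal frame define a map $\Phi$ of $(x,y)$ into $W$. The form $\Phi^*\omega$ does not depend on the frame. Contracting it with $\d_{y_1},\dots,\d_{y_r}$ and integrating over $x$ at $y=0$, we get the functional $r$-form
\begin{equation}\label{J}
J_\omega(h_1,\dots,h_r)=\int\omega_R\big(\dot R(h_1),\dots,\dot R(h_r),\nabla_1R,\dots,\nabla_nR\big)\sqrt{|g|}\,dx .
\end{equation}
Here the indices of $\nabla$ refer to the frame, and $\dot R(h)$ is the variation of the components of the curvature. We compute it with the frame varied by $-\frac12h$, so that $\dot R$ is a natural operator of second order with symbol $\rho$. By Stokes' theorem,
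\begin{equation}\label{stokes}
\delta J_\omega=J_{d\omega}.
\end{equation}
Moreover $\dot R(\cL_\xi g)=\nabla_\xi R$ modulo vectors $\Lambda\cdot R$. Since $\nabla_\xi R$ is a combination of the $\nabla_aR$, the integrand of~\eqref{J} vanishes when some $h_i$ equals $\cL_\xi g$.

For $r=1$ we integrate by parts and write $J_\omega(h)=\int E_\omega\cdot h\,dx$. Then $E_\omega$ is a divergence-free natural tensor of degree at most $n+2$. It has order at most five and is linear in the fifth derivatives. For a basic $(n+2)$-form $\Omega$ we write $J_\Omega(h_1,h_2)=\int H_\Omega(h_1)\cdot h_2\,dx$. Then $H_\Omega$ is admissible of degree at most $n+2$. By~\eqref{stokes}, the Helmholtz operator of $E_\omega$ is $H_{d\omega}$.

\begin{lemma}\label{lem:HOmega}
The part of degree $n+2$ of $H_\Omega|_\Sigma$ has no monomials of length less than $n$. Its part of length $n$ has the symbol
\begin{equation}\label{symb}
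Q_1\cdot h_0=\det(k_2,\dots,k_{n+1})\;\Omega_R(\rho_1,\rho_0,\rho_2,\dots,\rho_{n+1}),
\end{equation}
where $\rho_0=\rho(K,h_0)$ and $\rho_j=\rho(k_j,h_j)$. In particular, $H_\Omega=0$ only if $\Omega=0$.
\end{lemma}
\begin{proof}
We obtain $H_\Omega(\theta)$ by applying the adjoint of $\dot R$ to the density $\Omega_R(\dot R(\theta),\,\cdot\,,\nabla_1R,\dots,\nabla_nR)\sqrt{|g|}$. The leading part of this density has degree $n$ and length $n$. On $\Sigma$ the symbol of $\nabla_aR$ is $k_a\rho(k,h)$, so the symbol of the density is $\det(k_2,\dots,k_{n+1})\,\Omega_R(\rho_1,\,\cdot\,,\rho_2,\dots,\rho_{n+1})$. By~\eqref{lead}, in top degree and minimal length the adjoint of $\dot R$ inserts $\rho(K,h_0)$ in the free slot. The last claim follows from Lemma~\ref{lem:span}, because $\rho$ is even in $k$.
\end{proof}

\section{The divergence-free tensors up to degree $n+2$}\label{s3}

\subsection{Main result}

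\begin{theorem}\label{mainthm}
Let $E$ be a divergence-free natural tensor in dimension $n\geq2$.
\begin{enumerate}
\item[(i)] If $E$ has degree at most $n+1$, then it is variational.
\item[(ii)] If $E$ has degree at most $n+2$, then there is a basic $(n+1)$-form $\omega$ on $W$ such that $E-E_\omega$ is variational. The tensor $E_\omega$ is variational if and only if $d\omega=0$.
\end{enumerate}
The assignment $E\mapsto d\omega$ identifies the divergence-free natural tensors of degree at most $n+2$, modulo the variational ones, with the closed basic $(n+2)$-forms on $W$.
\end{theorem}

We prove the theorem in \S3.2--3.3, by classifying the admissible operators in the same range of degrees. First we list what follows from it.

\begin{corollary}\label{cor:four}
In every dimension, a divergence-free natural tensor of order at most four which is an affine function of the fourth derivatives of the metric is variational.
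\end{corollary}
\begin{proof}
By Proposition~\ref{prop:four} below, such a tensor has components in $\cA$ and degree at most $n$.
\end{proof}

No polynomial dependence on the second or third derivatives is assumed here. The corollary contains the theorem of~\cite{ap12} on tensors of order three.

Call a natural tensor \emph{polynomial of weight $w$} if it is $\sqrt{|g|}$ times a linear combination of contractions of the metric, the volume form and factors $\nabla^{k_1}R,\dots,\nabla^{k_s}R$ with $\sum(k_i+2)=w$. So $w$ is the total number of derivatives of the metric in each term. A sum of tensors of different weights is divergence-free only if each summand is.

\begin{corollary}\label{cor:weight}
A divergence-free polynomial natural tensor of weight $w\leq3n+3$ is variational.
\end{corollary}
\begin{proof}
Every monomial of the Helmholtz operator $H$ contains exactly $w$ derivatives. If $H\neq0$, a monomial of $H^\circ$ of degree $d$ and length $m-1$ contains at least $d+2m$ derivatives. Proposition~\ref{prop:van} below gives $m\geq n+1$ and $d\geq n+2$, hence $w\geq3n+4$.
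\end{proof}

\begin{corollary}\label{cor:univ}
Suppose that a linear combination, with constant coefficients, of contractions of the metric and the $\nabla^kR$ defines a symmetric divergence-free $2$-tensor for all metrics in all dimensions. Then in each dimension its density is the Euler--Lagrange expression of $\sqrt{|g|}$ times a linear combination of complete contractions of the $\nabla^kR$.
\end{corollary}
\begin{proof}
We may assume that the density $E$ has a single weight $w$. Given $n$, choose $N\geq n$ with $N>w$. In dimension $N$ we have $E'=E'^{\,*}$ by Corollary~\ref{cor:weight}. Constant rescalings of the metric give $E'(g)=\left(\frac{N-w}2-1\right)E$. Hence the variation of $\int E\cdot g\,dx$ in the direction $h$ is
\[
\int\big(E\cdot h+E'(g)\cdot h\big)\,dx=\frac{N-w}{2}\int E\cdot h\,dx ,
\]
so $\frac2{N-w}E\cdot g$ is a Lagrangian for $E$. Now restrict to products of an $n$-dimensional metric with a flat torus, and vary only the first factor. The flat factor does not contribute to contractions of the $\nabla^kR$.
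\end{proof}

\begin{remark}
For $n\geq4$ the space in Theorem~\ref{mainthm} is infinite-dimensional, see \S4.2. So the bound in (i) is sharp. Since $E_\omega$ is linear in the fifth derivatives, the bound on the order in Corollary~\ref{cor:four} is sharp too. In particular the unrestricted statement of~\cite{d22} does not hold in a fixed dimension $n\geq4$, although it holds in the form of Corollary~\ref{cor:univ}.
\end{remark}

\begin{remark}
For $n=2$ and $n=3$ the generic orbits in $W$ have codimension $1$ and $3$. There are then no nonzero basic $(n+2)$-forms, and all divergence-free natural tensors of degree at most $n+2$ are variational.
\end{remark}

\subsection{Vanishing in degree at most $n+1$}

\begin{proposition}\label{prop:van}
Let $H\neq0$ be an admissible operator of degree $d$, and let $m-1$ be the minimal length of a monomial of $H^\circ$. Then
\[
m\geq n+1,\qquad d\geq m+1 .
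\]
In particular $d\geq n+2$, and if $d=n+2$ then $m=n+1$.
\end{proposition}
\begin{proof}
Choose $R$ such that $Q\neq0$, so that $Q_1\neq0$.

We first use the contractions. If $m\leq n$, generic covectors $k_1,\dots,k_m$ are linearly independent, and~\eqref{syz} forces $Q_1=0$. Therefore $m\geq n+1$.

Next we use the partial integrations. Choose $h_j$, and covectors $v_j$ spanning the dual of $\R^n$, such that $Q_1$ does not vanish identically on $k_j=\tau_jv_j$. In view of the orders of vanishing of $Q_1$, its restriction has the form
\[
Q_1=\tau_1^2\,\tau_2^3\cdots\tau_m^3\;p(\tau),
\]
where $p\neq0$ is homogeneous of degree $d+2m-2-3(m-1)=d-m+1$. By~\eqref{cons} we have $pK=0$, and Lemma~\ref{lem:partial} gives $d-m+1\geq2$.
\end{proof}

Together with Lemma~\ref{lem:helm}, this proves part (i) of Theorem~\ref{mainthm}.

\subsection{The obstruction in degree $n+2$}

\begin{proposition}\label{prop:class}
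Every admissible operator of degree at most $n+2$ equals $H_\Omega$ for a unique basic $(n+2)$-form $\Omega$.
\end{proposition}
\begin{proof}
Uniqueness is in Lemma~\ref{lem:HOmega}. Let $H\neq0$. By Proposition~\ref{prop:van} we have $d=n+2$ and $m=n+1$. Fix $R\in W$ and consider the symbols $Q_1,\dots,Q_m$.

\emph{Step 1: a common factor.} Let $\Delta_j$ be the determinant of $k_1,\dots,k_m$ with $k_j$ omitted. For generic $k_j$ the only linear relation among them is $\sum(-1)^{j-1}\Delta_jk_j=0$. So~\eqref{syz} gives
\[
Q_j=(-1)^{j-1}\Delta_jP,\qquad j=1,\dots,m,
\]
with $P$ independent of $j$. The $\Delta_j$ are pairwise non-proportional irreducible polynomials, hence $P$ is a polynomial. It has degree $d+2m-n=2m+2$ and satisfies $PK=0$.

Since $\Delta_j$ does not involve $k_j$ or $h_j$, the polynomial $P$ inherits two properties from $Q_j$, for every $j$. It vanishes to order two at $k_j=0$, and it vanishes when $h_j=k_j\odot\xi$. Finally, permuting the pairs $(k_j,h_j)$ permutes the $Q_j$, so $P$ is skew-symmetric in these pairs.

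\emph{Step 2: passing to curvature.} On $k_j=\tau_jv_j$ we have $P=\tau_1^2\cdots\tau_m^2\,p(\tau)$, where $p$ is quadratic in $\tau$, polynomial in $v$, and $pK=0$. If the $v_j$ span, Lemma~\ref{lem:partial} gives
\[
p\cdot h_0=A\big(\rho(K,h_0)\big),\qquad A=A(v_1,h_1;\dots;v_m,h_m)\in W^* .
\]
To evaluate this at a given $K$ we can set $\tau_j=0$ and solve for the other $\tau_i$ by Cramer's rule. This shows that $\Delta_j(v)^2A$ is a polynomial in $v$. As this holds for all $j$, $A$ itself is a polynomial.

Rescaling $v_j$ and $\tau_j$ inversely, we see that $A$ is homogeneous of degree two in each $v_j$. It is linear in $h_j$ and vanishes when $h_j=v_j\odot\xi$. Applying Lemma~\ref{lem:gauge} for each $j$, we obtain an $(n+2)$-linear form $\Omega_R$ on $W$ such that
\[
P\cdot h_0=\Omega_R(\rho_1,\rho_0,\rho_2,\dots,\rho_m).
\]
Thus $Q_1$ is given by~\eqref{symb}. By Lemma~\ref{lem:span}, $\Omega_R$ is determined by $Q_1$ and depends linearly on it. So $\Omega_R$ is a smooth $G$-equivariant function of $R$.

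\emph{Step 3: $\Omega$ is a basic form.} By Step 1 and Lemma~\ref{lem:span}, $\Omega_R$ is skew in the arguments occupied by $\rho_1,\dots,\rho_m$. Now replace $k_1$ by $-K$ and exchange $h_1$ with $h_0$. This turns $K$ into $-k_1$, so it exchanges $\rho_1$ and $\rho_0$, and it leaves $\det(k_2,\dots,k_m)$ unchanged. By skew-adjointness and Lemma~\ref{lem:span}, $\Omega_R$ is skew in its first two arguments as well. Hence $\Omega$ is an invariant differential form.

The terms of $Q$ that contain the $\theta^S$ with $|S|=2$ correspond to the part of~\eqref{symb} of degree two in $k_1$. That part is obtained by replacing $K$ with $K'=k_2+\dots+k_m$. So Lemma~\ref{lem:lead}(d) gives
\[
\Omega_R\big(\Lambda\cdot R,\rho(K',h_0),\rho_2,\dots,\rho_m\big)=0 .
\]
Lemma~\ref{lem:span}, with $N=n+1$, shows that the contraction of $\Omega_R$ with $\Lambda\cdot R$ vanishes. Therefore $\Omega$ is basic.

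\emph{Step 4: comparison.} The operator $H-H_\Omega$ is admissible of degree at most $n+2$. If it were nonzero, then by Proposition~\ref{prop:van} it would have degree $n+2$, and its leading part would contain monomials of length $n$. But these cancel for every $R$, by Lemma~\ref{lem:HOmega}. Hence $H=H_\Omega$.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $E$ have degree at most $n+2$. By Lemma~\ref{lem:helm} and Proposition~\ref{prop:class} we have $\delta\alpha=J_\Omega$ for a basic form $\Omega$. Then~\eqref{stokes} gives $J_{d\Omega}=\delta\delta\alpha=0$.

Let $\mathsf e$ be the Euler vector field of $W$, and let $i_{\mathsf e}$ be the contraction with it. In $J_{d\Omega}(h_1,h_2,h_3)$ choose $h_1$ equal to $g$ near the support of $h_2$. There $\dot R(h_1)=-R$, so we get $J_{i_{\mathsf e}d\Omega}=0$. The $(n+2)$-form $i_{\mathsf e}d\Omega$ is basic, and by Lemma~\ref{lem:HOmega} it vanishes.

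Let $\mu_t$ be the dilation of $W$ by $t$, and set
\begin{equation}\label{hom}
\omega=\int_0^1\mu_t^*(i_{\mathsf e}\Omega)\,\frac{dt}{t}.
\end{equation}
This form is smooth, and it is basic because dilations commute with $G$. The homotopy formula of the Poincar\'e lemma, together with $i_{\mathsf e}d\Omega=0$, gives $d\omega=\Omega$. Thus $E$ and $E_\omega$ have the same Helmholtz operator, and $E-E_\omega$ is variational.

By Lemma~\ref{lem:HOmega}, the Helmholtz operator $H_{d\omega}$ of $E_\omega$ vanishes exactly when $d\omega=0$. Finally, every closed basic $(n+2)$-form equals $d\omega$ for the basic form~\eqref{hom}, so it is the obstruction of the tensor $E_\omega$.
\end{proof}

\section{Direct computations in orders four and five}\label{s4}

In this section we supply the two computations used in \S3.1.

\subsection{Quasilinear tensors of order four}

Given covectors $k_j$ and symmetric tensors $h_j$, consider the commuting constant vector fields on the jet space
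\[
X_r(j)=\sum_{|S|=r}k_j^S\,h_j\cdot\frac{\d}{\d g^S},
\qquad
[X_r(j),\d_a]=k_{j,a}\,X_{r-1}(j).
\]
As $k_j$ and $h_j$ vary, the fields $X_r(j)$ span all directions in the derivatives of order $r$.

\begin{proposition}\label{prop:four}
Let $E$ be a divergence-free natural tensor of order at most four which is affine in the fourth derivatives. Then $E$ has components in $\cA$ and degree at most $n$.
\end{proposition}
\begin{proof}
The fields $X_r(j)$ with $r\geq2$ annihilate the Christoffel symbols. Let $Y$ be a product of such fields with $YE=0$, and let $Y_j$ be the same product with the order of the factor labelled $j$ lowered by one. Applying $Y$ to~\eqref{div} we get
\begin{equation}\label{Y}
\sum_j(Y_jE)\,k_j=0 .
\end{equation}
For $Y=X_5(j)$ this reads $(X_4(j)E)\,k_j=0$.

Let the labels run over $1,\dots,n$ and put $B_j=X_4(j)\prod_{l\neq j}X_3(l)\,E$. We have just seen that $B_jk_j=0$. For $i\neq j$ take $Y=X_4(i)X_4(j)\prod_{l\neq i,j}X_3(l)$. Any product with two factors $X_4$ annihilates $E$, so~\eqref{Y} reduces to $B_jk_i+B_ik_j=0$. Hence $B_j(k_i,k_l)$ is skew in $j,i$ and symmetric in $i,l$, and therefore zero. It follows that $B_j=0$ when $k_1,\dots,k_n$ form a basis, and by continuity always. So the coefficients of the fourth derivatives in $E$ are polynomials of degree at most $n-2$ in the third derivatives.

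Now use $n+1$ labels and take $Y=X_4(j)\prod_{l\neq j}X_3(l)$. By the previous paragraph, $YE=0$ and $Y_lE=0$ for $l\neq j$. So~\eqref{Y} says that the tensor $\prod_lX_3(l)\,E$ annihilates $k_j$. This holds for all $j$, and generic $k_j$ span, so the tensor vanishes. Thus $E$ is a polynomial of degree at most $n$ in the third derivatives.

Third derivatives have degree one and fourth derivatives have degree two, so $\deg E\leq n$.
\end{proof}

If $E$ has order three, then~\eqref{Y} with $Y=X_4(j)$ gives $(X_3(j)E)\,k_j=0$. Hence any product of $n$ fields $X_3$ annihilates $E$, and $\deg E\leq n-1$, as stated in the Introduction.

\subsection{Obstructions of order five}

Let $n\geq4$. Regard the Ricci tensor as an operator on vectors and the Weyl tensor $C$ as an operator on bivectors. Consider the invariant polynomials on $W$
\[
\varphi_0=\tr C^2,\qquad \varphi_j=\tr\Ric^j\quad(j=1,\dots,n),\qquad \psi=\tr C^3 .
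\]
We claim that their differentials are generically independent. The Ricci and Weyl tensors are independent components of $W$, and $\varphi_1,\dots,\varphi_n$ are independent on diagonal Ricci operators. In an orthonormal basis let $C$ be diagonal, with eigenvalue $s$ on $e_1\wedge e_2$ and $e_3\wedge e_4$, eigenvalue $t$ on $e_1\wedge e_3$ and $e_2\wedge e_4$, eigenvalue $-s-t$ on $e_1\wedge e_4$ and $e_2\wedge e_3$, and all other eigenvalues zero. This is a Weyl tensor in any signature. On it
\[
\varphi_0=4(s^2+st+t^2),\qquad \psi=-6st(s+t),
\]
and these two functions are independent. This proves the claim.

For a polynomial $f$ in one variable, the form $\omega=f(\psi)\,d\varphi_0\wedge\dots\wedge d\varphi_n$ is basic, and $d\omega\neq0$ unless $f$ is constant. Formula~\eqref{J} becomes
\[
\int E_\omega\cdot h\,dx=\int f(\psi)\sum_{i=0}^n(-1)^i\,\varphi_i'(h)\;d\varphi_0\wedge\dots\wedge\widehat{d\varphi_i}\wedge\dots\wedge d\varphi_n ,
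\]
where the invariants are now evaluated on the metric and $\varphi_i'$ is the linearization of $\varphi_i$. By Theorem~\ref{mainthm}, the polynomial tensors obtained from $f=\psi,\psi^2,\dots$ are linearly independent modulo variational tensors. They have degree exactly $n+2$, by Theorem~\ref{mainthm}(i), and order exactly five, by Corollary~\ref{cor:four} or by inspection of the fifth derivatives, as follows.

The terms of order five in $E_\omega$ come from two derivatives falling on the same factor $d\varphi_j$. Let $\sigma_i(k)$ be the symbol of $\varphi_i'$. In the direction $g^S=k^Sh$, $|S|=5$, these terms are a nonzero multiple of
\[
f(\psi)\sum_{i<j}\pm\,\big(\sigma_i\,(\sigma_j\cdot h)-\sigma_j\,(\sigma_i\cdot h)\big)\;k\wedge\bigwedge_{l\neq i,j}d\varphi_l ,
\]
which equals $f(\psi)$ times $d\varphi_0\wedge\dots\wedge d\varphi_n$ evaluated, up to sign, on $\rho(k,\cdot)$, $\rho(k,h)$ and the derivatives of $R$ along a basis of $\ker k$. This is nonzero for generic data. Indeed, at a generic curvature the $\sigma_i$ are linearly independent quadratic polynomials with $\sigma_i(k)k=0$. If they were all proportional at every $k$, they would be polynomial multiples of one polynomial $\sigma$ with $\sigma(k)k=0$, which by Lemma~\ref{lem:gauge} has degree at least two, and this contradicts their independence. So two of the vectors $\rho(k,h)$ have independent images under $(d\varphi_0,\dots,d\varphi_n)$. The remaining $n-1$ arguments are supplied by third derivatives $\sum_{j=1}^{n-1}k_j^Sh_j$, with $k,k_1,\dots,k_{n-1}$ a basis and the $\rho(k_j,h_j)$ generic.

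These tensors depend on the orientation. For $n=4$ one can replace $f(\psi)$ by the Pontryagin scalar $\tr(*C^2)$. It is independent of $\varphi_0,\dots,\varphi_4$, because the self-dual and anti-self-dual parts of $C$ are independent. The resulting non-variational tensor does not depend on the orientation.

\end{document}
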